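\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{MT*}{Main Theorem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Annihilating axes in algebras of Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative algebra generated by a set of primitive axes, and join two axes when their product is not zero. The sum decomposition conjecture of Khasraw, McInroy and Shpectorov asserts that the subalgebras generated by distinct components of this graph annihilate each other.

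By linearizing the Norton inequality

\noindent
$(*)$\quad $(x^2,y^2)\ge (xy,xy),$

\noindent
we prove the conjecture for all Majorana algebras. We then show that it is false without $(*)$. There is a simple unital algebra of Monster type $(\frac14,\frac1{32})$ and dimension $35$, with a positive definite Frobenius form, whose graph is disconnected for every generating set of axes. A variant is a simple algebra of the same type with an automorphism that negates its Frobenius form.
\end{abstract}

\maketitle

\section{Introduction}

All algebras below are real and commutative, and need not be associative. For an element $x$ of an algebra $A$ we write $L_x$ for multiplication by $x$, and $A_\gl(x)$ for the $\gl$-eigenspace of $L_x$. The subalgebra generated by a subset $Y$ is $\gen Y$.

\begin{Def}\label{def axis}
Let $\ga,\gb\in\rr\setminus\{0,1\}$ be distinct. Let $a\in A$ be a non-zero idempotent and put $A_\gl:=A_\gl(a)$. We call $a$ an {\it axis} (of type $(\ga,\gb)$) if
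\begin{enumerate}
\item $A=A_1\oplus A_0\oplus A_\ga\oplus A_\gb$ and $A_1=\rr a$;
\item $A_0A_\gl\subseteq A_\gl$ for $\gl\in\{0,\ga,\gb\}$;
\item $A_\ga^2\subseteq A_1+A_0$, \ $A_\ga A_\gb\subseteq A_\gb$ \ and \ $A_\gb^2\subseteq A_1+A_0+A_\ga$.
\end{enumerate}
If $X$ is a set of axes and $A=\gen X$, then $(A,X)$ is of {\it Monster type} $(\ga,\gb)$.
\end{Def}

A {\it Frobenius form} on $A$ is a non-zero symmetric bilinear form such that $(xy,z)=(x,yz)$. Following Ivanov \cite{i}, a {\it Majorana algebra} is an algebra $(A,X)$ of Monster type $(\frac14,\frac1{32})$ with a positive definite Frobenius form, such that the members of $X$ have length $1$ and the {\it Norton inequality}
\begin{equation}\label{eq norton}
N(x,y):=(x^2,y^2)-(xy,xy)\ge 0
\end{equation}
holds for all $x,y\in A$. We do not assume that $\dim A$ is finite.

\begin{notation}
Let $(A,X)$ be of Monster type.
\begin{enumerate}
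\item $\Delta(X)$ is the {\it non-annihilation graph}. Its vertex set is $X$, and distinct $a,b\in X$ are adjacent when $ab\ne0$.
\item The {\it spine} of $(A,X)$ is the smallest subspace $S$ with $X\subseteq S$ and $XS\subseteq S$. If $S=A$, then $(A,X)$ is {\it slender} (see \cite{kms}).
\end{enumerate}
\end{notation}

\setcounter{subsection}{2}
\subsection{The sum decomposition conjecture}
A {\it sum decomposition} of $A$ is a family of subalgebras that generate $A$ and annihilate each other. These subalgebras are ideals, so a simple algebra has only trivial sum decompositions. The conjecture says that the finest sum decomposition of an axial algebra is given by the components of $\Delta(X)$, that is,
\[
\gen Y\gen Z=0\quad\text{for all distinct components $Y,Z$ of $\Delta(X)$.}
\]
It was raised by Khasraw, McInroy and Shpectorov \cite{kms}, and is stated for general axial algebras in \cite[Conjecture 3.16]{ms}. Hall, Segev and Shpectorov proved it for algebras of Jordan type \cite[Theorem A]{hss}. For Monster type it is proved in \cite{kms} when all the algebras $\gen Y$, with at most one exception, are slender.

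The conjecture is listed as open by Gorshkov and Shpectorov \cite[\S 3.2]{gs}. They single out the following case, which they attribute to Mamontov, Shpectorov and Zhelyabin: is the graph of a simple Majorana algebra connected?
\medskip

We answer both questions.

\begin{MT*}\hfill
\begin{enumerate}
\item Let $(A,X)$ be a Majorana algebra. Then $A$ is the orthogonal direct sum of the algebras $\gen Y$, where $Y$ runs over the components of $\Delta(X)$, and each $\gen Y$ is a simple ideal. In particular, $A$ is simple if and only if $\Delta(X)$ is connected.
\item There is a simple unital algebra $A$ of Monster type $(\frac14,\frac1{32})$ and dimension $35$, with a positive definite Frobenius form, such that $\Delta(Y)$ is disconnected for every set $Y$ of axes generating $A$.
\item For every $k\ge2$ there is a finite dimensional simple algebra $(A,X)$ of Monster type $(\frac14,\frac1{32})$, with a positive definite Frobenius form, such that $\Delta(X)$ has exactly $k$ components.
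\end{enumerate}
\end{MT*}

Part (1) is proven in \S 2, and parts (2) and (3) in \S 5. Their starting point is that the slenderness hypothesis of \cite{kms} is also necessary.

\setcounter{prop}{3}
\begin{thm}\label{thm slender}
Let $(B',X')$ and $(B'',X'')$ be finite dimensional algebras of Monster type $(\ga,\gb)$ with positive definite Frobenius forms. Consider the algebras $(A,X'\cup X'')$ of Monster type $(\ga,\gb)$ that contain $B'$ and $B''$ as subalgebras and satisfy $X'X''=0$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $B'B''=0$ in every such $A$.
\item[$(ii)$] $B'B''=0$ in every such $A$ that is finite dimensional and has a positive definite Frobenius form.
\item[$(iii)$] At least one of $B'$ and $B''$ is slender.
\end{itemize}
\end{thm}

The implication $(iii)\Rightarrow(i)$ is due to \cite{kms}. The new implication is $(ii)\Rightarrow(iii)$, proven in \S 3. An algebra that is not slender is given in \S 4.

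Shpectorov asked whether the automorphism group of an axial algebra can fail to preserve a Frobenius form, especially when that form is unique up to a scalar \cite[\S 3.1]{gs}. In \S 6 we modify our example to prove:

\begin{thm}\label{thm form}
There is a simple algebra of Monster type $(\frac14,\frac1{32})$ and dimension $36$ that has a Frobenius form, unique up to a scalar, and an automorphism that multiplies this form by $-1$.
\end{thm}

\begin{remark}
The axes in part (2) of the Main Theorem can be taken to have length $1$. So if the Norton inequality is left out of the definition of a Majorana algebra, the question of Mamontov, Shpectorov and Zhelyabin has a negative answer. The conjecture also fails for type $(\frac14,\gb)$ whenever $0<\gb<\frac18$ (Remark \ref{rem beta}). We do not decide it for the remaining pairs $(\ga,\gb)$.
\end{remark}

Our approach in \S 2 resembles that of Segev's paper \cite{s}. There one linearizes the power associative laws and substitutes eigenvectors of an axis. The resulting identity is linear in the axis, and so it holds throughout the algebra, because the axes span. We linearize the quartic \eqref{eq norton} instead. Axes need not span in our setting, so we show that the linear condition obtained defines a subalgebra. Sections 3--5 show what happens when no such law is available.

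\section{Linearization of the Norton inequality}

The first lemma is contained in the structure theory of \cite{kms}. We recall the argument.

\begin{lemma}\label{lem ideals}
Let $(A,X)$ be of Monster type, with a non-degenerate Frobenius form, and let $I\neq0$ be an ideal. Then
\begin{enumerate}
\item if $a\in X$ and $(a,I)\ne0$, then $a\in I$;
\item $I\cap X\ne\emptyset$;
\item if any two members of $X$ are joined by a chain in $X$ whose consecutive terms are not orthogonal, then $I=A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad The eigenspaces of $L_a$ are mutually orthogonal. So if $y\in I$ and $(a,y)\ne0$, then the component of $y$ in $A_1(a)=\rr a$ is not zero. The projection onto $A_1(a)$ is a polynomial in $L_a$, so this component lies in $I$.
\medskip

\noindent
(2):\quad Otherwise, by (1), the ideal $I^\perp$ contains $X$. Then $I^\perp=A$ and $I=0$.
\medskip

\noindent
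(3):\quad By (1) and (2), $X\subseteq I$.
\end{proof}

In the next two statements $A$ is any algebra with a positive definite Frobenius form satisfying \eqref{eq norton}. For $C\subseteq A$ put $\Ann(C):=\{x\in A\mid xC=0\}$.

\begin{lemma}\label{lem norton}\hfill
\begin{enumerate}
\item If $N(x,y)=0$, then $x^2y=x(xy)$.
\item If $C$ is a subalgebra, then so is $\Ann(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad Linearize $N$ at $y$ in the direction $z$:
\[
0\le N(x,y+\varepsilon z)=2\varepsilon\,\big(x^2y-x(xy),\,z\big)+\varepsilon^2N(x,z).
\]
This holds for all real $\varepsilon$, so the coefficient of $\varepsilon$ vanishes for every $z\in A$.
\medskip

\noindent
(2):\quad Let $x\in\Ann(C)$ and $y\in C$. Then $xy=0$. Also $xy^2=0$, since $y^2\in C$. Hence
\[
N(x,y)=(x,xy^2)-(xy,xy)=0,
\]
and (1) gives $x^2y=0$. So the subspace $\Ann(C)$ is closed under squares, and therefore under products.
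\end{proof}

For the Griess algebra, the case of equality in \eqref{eq norton} was studied by Conway \cite{c} and by Meyer and Neutsch \cite{mn}. Part (1) is an observation of the same kind.

\begin{prop}\label{prop norton}
Let $Y,Z\subseteq A$ be sets of idempotents with $YZ=0$. Then $\gen Y\gen Z=0$ and $(\gen Y,\gen Z)=0$.
\end{prop}
\begin{proof}
Let $a\in Y$. By Lemma \ref{lem norton}(2), $A_0(a)=\Ann(\rr a)$ is a subalgebra. It contains $Z$, so it contains $\gen Z$. Thus $Y\subseteq\Ann(\gen Z)$. Applying Lemma \ref{lem norton}(2) again, now with $C=\gen Z$, we get $\gen Y\subseteq\Ann(\gen Z)$.

Since $Y$ consists of idempotents, $\gen Y=\gen Y^2$. Hence
\[
(\gen Y,\gen Z)=(\gen Y,\gen Y\gen Z)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(1)} of the Main Theorem]
By Proposition \ref{prop norton}, the algebras $\gen Y$ are mutually orthogonal and annihilate each other. So their sum is direct and is a subalgebra. It contains $X$, so it equals $A$, and each $\gen Y$ is an ideal.

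If $a,b\in Y$ are adjacent, then $(a,b)=(a^2,b^2)\ge(ab,ab)>0$. By Lemma \ref{lem ideals}(3), applied to $(\gen Y,Y)$, the algebra $\gen Y$ is simple.
\end{proof}

\section{The proof of Theorem \ref{thm slender}}

Let $A$ be a finite dimensional space with a non-degenerate symmetric bilinear form. The commutative products on $A$ for which this form is Frobenius correspond to the symmetric trilinear forms $F$ on $A$, by the rule
\[
F(x,y,z)=(xy,z).
\]
Call a triple of elements of $\{0,\ga,\gb\}$ {\it forbidden} if $\gb$ occurs in it an odd number of times, or if $\gb$ does not occur and $\ga$ occurs an odd number of times.

\begin{lemma}\label{lem forbidden}
Let $a\in A$ be a non-zero idempotent satisfying Definition {\rm\ref{def axis}(1)}. Then $a$ is an axis if and only if $F(A_\gl,A_\mu,A_\nu)=0$ for every forbidden triple $(\gl,\mu,\nu)$.
\end{lemma}
\begin{proof}
The eigenspaces are mutually orthogonal, and the form is non-degenerate on each. So $A_\gl A_\mu$ has zero projection to $A_\nu$ if and only if $F(A_\gl,A_\mu,A_\nu)=0$. For $x\in A_\gl$ we have $F(x,y,a)=\gl(x,y)$. Hence $A_\gl A_\mu$ has zero projection to $A_1$ unless $\gl=\mu\ne0$. The remaining requirements of Definition \ref{def axis}(2\&3) are exactly those given by the forbidden triples.
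\end{proof}

Let $(B,X)$ be a finite dimensional algebra of Monster type $(\ga,\gb)$ with a positive definite Frobenius form. Let $S$ be its spine, let $W:=S^\perp$, and let $\pi$ be the orthogonal projection onto $W$. For $a\in X$ the operator $L_a$ is self-adjoint and preserves $S$. So it preserves $W$ and commutes with $\pi$. Since $a\in S$, we have $\pi a=0$, and $1$ is not an eigenvalue of $L_a$ on $W$.

\begin{Def}\label{def adm}
A linear map $\rho$ from $B$ to the self-adjoint operators on $W$ is {\it admissible} if, for every $a\in X$,
\begin{enumerate}
\item $\rho(a)=L_a|_W$;
\item $(\rho(b)u,v)=0$ whenever $b\in B$ and $u,v\in W$ are eigenvectors of $L_a$ whose eigenvalues form a forbidden triple.
\end{enumerate}
\end{Def}

By Lemma \ref{lem forbidden}, the map $\rho(b):=\pi L_b|_W$ is admissible.

Now take two such algebras $B'$ and $B''$, with admissible maps $\rho'$ and $\rho''$, and fix $0\ne\gk\in\rr$. Form the orthogonal sum
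\[
A:=B'\oplus B''\oplus T,\qquad T:=W'\otimes W'',
\]
where $T$ carries the tensor product of the two forms. Let $F$ be the symmetric trilinear form on $A$ that restricts to the given trilinear forms on $B'$ and on $B''$, that satisfies
\begin{equation}\label{eq glue}
\begin{aligned}
F(b,c,t)&=\gk\,(\pi'b\otimes\pi''c,\ t),\\
F(b,t,\tilde t)&=\big((\rho'(b)\otimes1)t,\ \tilde t\big),\\
F(c,t,\tilde t)&=\big((1\otimes\rho''(c))t,\ \tilde t\big)
\end{aligned}
\end{equation}
for $b\in B'$, $c\in B''$ and $t,\tilde t\in T$, and that vanishes on all other combinations of the three summands. We give $A$ the corresponding product.

\begin{prop}\label{prop glue}\hfill
\begin{enumerate}
\item $B'$ and $B''$ are subalgebras of $A$, and $bc=\gk\,\pi'b\otimes\pi''c$ for $b\in B'$ and $c\in B''$. In particular $X'X''=0$ and $B'B''=T$.
\item $(A,X'\cup X'')$ is of Monster type $(\ga,\gb)$, with spine $S'\oplus S''$.
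\item If $B'$ and $B''$ are simple and not slender, then so is $A$.
\end{enumerate}
\end{prop}
\begin{proof}
(1):\quad This is read off from the definition of $F$.
\medskip

\noindent
(2):\quad By symmetry it suffices to consider $a\in X'$. Since $\pi'a=0$, the operator $L_a$ preserves the three summands. It acts as before on $B'$, as $0$ on $B''$, and as $L_a|_{W'}\otimes1$ on $T$. So Definition \ref{def axis}(1) holds, and we may test the condition of Lemma \ref{lem forbidden} on eigenvectors that lie in the summands.

Three vectors of $B'$ pass the test because $a$ is an axis of $B'$. Three vectors of $B''$ have eigenvalues $(0,0,0)$. Both $\pi'$ and $1\otimes\rho''(c)$ commute with $L_a$. So the first and third lines of \eqref{eq glue} vanish unless the eigenvalues are $0,\gl,\gl$ in some order, and such a triple is not forbidden. The second line vanishes on forbidden triples by Definition \ref{def adm}(2). Hence $a$ is an axis of $A$.

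By (1), $X'\cup X''$ generates $A$. As $X'B''=X''B'=0$, the spine is $S'\oplus S''$.
\medskip

\noindent
(3):\quad By (2), $A$ is not slender. Let $I\ne0$ be an ideal. By Lemma \ref{lem ideals}(2) we may assume that $I$ meets $X'$. Then $B'\subseteq I$, and so $T=B'B''\subseteq I$. For non-zero $u\in W'$ and $v\in W''$, equation \eqref{eq glue} gives
\[
u\,(u\otimes v)\in\gk\,(u,u)\,v+T.
\]
Hence $v\in I$. As $B''$ is simple, $B''\subseteq I$, and $I=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm slender}]
The implication $(i)\Rightarrow(ii)$ is trivial. If neither algebra is slender, then $T\ne0$, so $(ii)\Rightarrow(iii)$ follows from Proposition \ref{prop glue}(1\&2).

For $(iii)\Rightarrow(i)$ we repeat the argument of \cite{kms}. Suppose $B'$ is slender, and let $a\in X'$. The subalgebra $A_0(a)$ contains $X''$, hence $B''$. So for $y\in B''$ the operator $L_y$ preserves the eigenspaces of $L_a$, and therefore commutes with $L_a$. It follows that $\Ann(B'')$ contains $X'$ and is closed under multiplication by $X'$. Thus it contains the spine of $B'$, which is $B'$.
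\end{proof}

\section{An algebra that is not slender}

From now on $(\ga,\gb)=(\frac14,\frac1{32})$. Let $E$ be a Euclidean space with a basis of unit vectors $r_1,\dots,r_4$ such that
\begin{equation}\label{eq gram}
r_1\cdot r_2=r_3\cdot r_4=-\tfrac12,\qquad r_1\cdot r_3=r_2\cdot r_4=-\tfrac14,\qquad r_1\cdot r_4=r_2\cdot r_3=0.
\end{equation}
Such a space exists, since this Gram matrix has the positive eigenvalues $1\pm\frac12\pm\frac14$. Define three further unit vectors by
\[
r_5:=-r_1-r_2,\qquad r_6:=-r_3-r_4,\qquad r_7:=-r_5-r_6.
\]
We call $\{1,2,5\}$, $\{3,4,6\}$ and $\{5,6,7\}$ the {\it lines}.

\begin{notation}\hfill
\begin{enumerate}
\item $J$ is the Jordan algebra of self-adjoint operators on $E$, with identity $\one$. The orthogonal projection onto $\rr r_i$ is $p_i\in J$.
\item $B:=J\oplus\rr v_1\oplus\dots\oplus\rr v_7$, so $\dim B=17$. The product extends the Jordan product of $J$ as follows. For $h\in J$ and $i\neq j$,
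\[
hv_i=\tr(hp_i)\,v_i,\qquad v_i^2=p_i,\qquad
v_iv_j=\begin{cases}\frac14v_k&\text{if $\{i,j,k\}$ is a line,}\\0&\text{if no line contains $i$ and $j$.}\end{cases}
\]
\item $B$ carries the inner product that is the trace form on $J$, and for which the $v_i$ are orthonormal and orthogonal to $J$.
\item $a_i^\pm:=\frac12(p_i\pm v_i)$, \ $X:=\{a_i^\pm\mid 1\le i\le4\}$ \ and \ $w:=v_7$.
\end{enumerate}
\end{notation}

The inner product is a Frobenius form. Indeed, $F(x,y,z)=(xy,z)$ is symmetric on $J$, and its other non-zero values are, in any order of the arguments,
\begin{equation}\label{eq F}
F(h,v_i,v_i)=\tr(hp_i),\qquad F(v_i,v_j,v_k)=\tfrac14\quad\text{for a line }\{i,j,k\}.
\end{equation}
Note that $\one$ is the identity of $B$, and that the $a_i^\pm$ are idempotents with $a_i^+a_i^-=0$.

\begin{lemma}\label{lem B}\hfill
\begin{enumerate}
\item Every $a\in X$ is an axis. The space $B_{1/32}(a)$ is spanned by three of the $v_i$, one of which is $w$.
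\item $B=\gen X$, and the spine of $(B,X)$ is $S=w^\perp$.
\item $\Delta(X)$ is connected and $B$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad First let $a=a_1^+$. The inner products of $r_1$ with $r_2,\dots,r_7$ are
\[
-\tfrac12,\quad-\tfrac14,\quad0,\quad-\tfrac12,\quad\tfrac14,\quad\tfrac14,
\]
and $\tr(p_1p_j)=(r_1\cdot r_j)^2$. Write $J=\rr p_1\oplus J_{1/2}\oplus J_0$ for the Peirce decomposition with respect to $p_1$. The last two summands annihilate $v_1$. Also
\[
av_2=av_5=\tfrac18(v_2+v_5).
\]
Hence $B$ is the direct sum of the eigenspaces
\begin{align*}
B_1(a)&=\rr a,\\
B_0(a)&=\rr a_1^-\oplus J_0\oplus\rr v_4\oplus\rr(v_2-v_5),\\
B_{1/4}(a)&=J_{1/2}\oplus\rr(v_2+v_5),\\
B_{1/32}(a)&=\rr v_3\oplus\rr v_6\oplus\rr v_7.
\end{align*}

Let $\tau$ be $-1$ on $B_{1/32}(a)$ and $1$ on the other eigenspaces. Each line meets $\{3,6,7\}$ in an even number of points, so by \eqref{eq F}, $\tau$ preserves $F$. Thus $F$ vanishes on the triples in which $\frac1{32}$ occurs an odd number of times.

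The sum of the other three eigenspaces is spanned by $J$ and $v_1,v_2,v_4,v_5$. Let $\sigma$ be the map on this sum that is $-1$ on $B_{1/4}(a)$ and $1$ on $B_1(a)+B_0(a)$. On $J$ it is conjugation by the reflection in $r_1^\perp$. This reflection fixes $r_4$ and sends $r_2$ to $-r_5$. So $\sigma$ fixes $p_1$ and $p_4$, and interchanges $p_2$ and $p_5$. It also fixes $v_1$ and $v_4$, and interchanges $v_2$ and $-v_5$. The only line inside $\{1,2,4,5\}$ is $\{1,2,5\}$, so by \eqref{eq F}, $\sigma$ preserves $F$. Thus $F$ vanishes on the remaining forbidden triples. By Lemma \ref{lem forbidden}, $a$ is an axis.

The permutations $(12)(34)$ and $(13)(24)(56)$ of the $r_i$ come from isometries of $E$ and preserve the set of lines. So they induce automorphisms of $B$ that permute the $v_i$ and fix $w$. This gives (1) for all $a_i^+$ with $i\le4$. Finally, $\tau$ is an automorphism sending $a_3^+$ to $a_3^-$, and the same permutations give (1) for all $a_i^-$ with $i\le4$.
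\medskip

\noindent
(2):\quad By (1), the hyperplane $w^\perp$ is closed under multiplication by $X$. It contains $X$, so $S\subseteq w^\perp$.

Conversely, $S$ contains $p_i$ and $v_i$ for $i\le 4$, and is closed under multiplication by these elements. So it contains $v_5=4v_1v_2$ and $v_6=4v_3v_4$. For $i,j\le4$ put $h_{ij}:=\frac12(r_ir_j^{\top}+r_jr_i^{\top})$. These operators span $J$, and $h_{ii}=p_i$. The Jordan products
\[
p_ip_j=(r_i\cdot r_j)h_{ij},\qquad p_1h_{24}=-\tfrac14h_{14},\qquad p_2h_{13}=-\tfrac14h_{23}
\]
show that all $h_{ij}$ lie in $S$. Hence $S=w^\perp$. Since $w=4v_5v_6$, we get $B=\gen X$.
\medskip

\noindent
(3):\quad For distinct $i,j\le4$, and any choice of signs, $(a_i^\pm,a_j^\pm)=\frac14(r_i\cdot r_j)^2$. This is non-zero along the cycle $1,2,4,3$. So $B$ is simple by Lemma \ref{lem ideals}(3). Since $(a,b)=(ab,b)$ for idempotents $a$ and $b$, the graph $\Delta(X)$ is connected.
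\end{proof}

\begin{remark}
The multiplication rules of $B$ are taken from the weight two space of the lattice vertex operator algebra $V_\Lambda^+$, and the $a_i^\pm$ are, up to a scalar, the conformal vectors of Dong, Li, Mason and Norton \cite{dlmn}. Here $\Lambda=\sum_{i\le 4}\mathbb Z\cdot2r_i$. This even lattice has no vectors of norm $2$: if $Q=n_1^2-n_1n_2+n_2^2$ and $Q'=n_3^2-n_3n_4+n_4^2$, then $2\sum n_ir_i$ has norm at least $4(Q+Q'-\sqrt{QQ'})$.

Miyamoto \cite{m} proved that \eqref{eq norton} holds in the weight two space of every real vertex operator algebra with $\dim V_0=1$, $V_1=0$ and a positive definite invariant form. So, after the form is doubled, $(B,X)$ is a Majorana algebra that is not slender. In particular, part (1) of the Main Theorem is not covered by the theorem of \cite{kms}. We do not use this remark in any proof.
\end{remark}

\begin{remark}\label{rem beta}
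Let $0<\gb<\frac18$ and $\theta:=\sqrt{2\gb}$. Replace $-\frac14$ by $-\theta$ in \eqref{eq gram}, and replace $p_7$ by $\theta^2\one$. The Gram matrix is still positive definite. The proof of Lemma \ref{lem B} goes through, with $\gb$ in place of $\frac1{32}$. Applying Proposition \ref{prop glue} to two copies of the resulting algebra gives a simple algebra of Monster type $(\frac14,\gb)$ with a disconnected graph.
\end{remark}

\section{The proof of the Main Theorem}

Part (1) was proven in \S 2. For part (3), start with $(B,X)$ and apply Proposition \ref{prop glue} $k-1$ times, each time attaching a new copy of $B$. By Lemma \ref{lem B} and Proposition \ref{prop glue}(3), the algebra obtained at each step is simple and not slender. Each step adds one component to the graph.

It remains to prove part (2). Put $q:=\frac1{24}(\one+8p_7)\in J$, and define linear forms on $B$ by
\[
\psi(b):=(b,q),\qquad\go(b):=(b,w).
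\]
Then $\psi$ vanishes on all the $v_i$, and
\[
\psi(\one)=\tfrac12,\qquad\psi(a)=\tfrac1{32}\quad\text{for }a\in X.
\]
By Lemma \ref{lem B}, $W=\rr w$, and $\psi$ vanishes on $B_{1/32}(a)$ for $a\in X$. The only forbidden triple of the form $(\gl,\frac1{32},\frac1{32})$ has $\gl=\frac1{32}$. So $\psi$, viewed as a map to the scalar operators on $W$, is admissible.

Let $A(\gk)$ be the algebra of \S 3 built from two copies $B'$ and $B''$ of $B$, with $\rho'=\rho''=\psi$. For $b\in B$ write $b'$ and $b''$ for its two copies, and put $t:=w'\otimes w''$. Then $A(\gk)=B'\oplus B''\oplus\rr t$, and the new products are
\begin{equation}\label{eq table}
\begin{aligned}
b'c''&=\gk\,\go(b)\go(c)\,t,&\qquad t^2&=q'+q'',\\
b't&=\psi(b)t+\gk\,\go(b)w'',&\qquad c''t&=\psi(c)t+\gk\,\go(c)w'.
\end{aligned}
\end{equation}

By Proposition \ref{prop glue}, $A(\gk)$ is a simple algebra of Monster type $(\frac14,\frac1{32})$ and dimension $35$, with a positive definite Frobenius form. By \eqref{eq table}, $\one'+\one''$ is its identity. The graph $\Delta(X'\cup X'')$ has two components. So $A(\gk)$ is already a counterexample to the conjecture, for every $\gk\neq0$. As it must, it violates the Norton inequality: $N(w',w'')=-\gk^2$.

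We now show that the choice of generators plays no role when $\gk$ is large.

\begin{prop}\label{prop all axes}
If $\gk$ is sufficiently large, then every axis of $A(\gk)$ lies in $S'\cup S''$.
\end{prop}
\begin{proof}
Suppose not. Then there is a sequence of values $\gk\to\infty$, and for each of them an axis
\[
e=b'+c''+st\notin S'\cup S''
\]
of $A(\gk)$, where $b,c\in B$ and $s\in\rr$. We omit the index of the sequence.

All the algebras $A(\gk)$ have the same underlying Euclidean space and the same identity. The operator $L_e$ is self-adjoint with $0\le L_e\le1$, and $e=L_e(\one'+\one'')$. So after passing to a subsequence we may assume that
\[
b\to b_0,\qquad c\to c_0,\qquad L_e\to L,
\]
and that the characteristic polynomial of $L_e$ is constant. Then $L$ is self-adjoint, its eigenvalues lie in $\{1,0,\frac14,\frac1{32}\}$, and $1$ is a simple eigenvalue.

By \eqref{eq table}, the equation $e^2=e$ reads
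\begin{align}
b&=b^2+2\gk s\,\go(c)w+s^2q,\label{eq b}\\
c&=c^2+2\gk s\,\go(b)w+s^2q,\label{eq c}\\
s&=2s\,\psi(b+c)+2\gk\,\go(b)\go(c).\label{eq s}
\end{align}
Moreover
\begin{equation}\label{eq entries}
(ew'',w')=\gk s,\qquad(ew'',t)=\gk\,\go(b),\qquad(ew',t)=\gk\,\go(c),
\end{equation}
and these three numbers have absolute value at most $1$. Hence $s\to0$ and $\go(b_0)=\go(c_0)=0$. By \eqref{eq b} and \eqref{eq c}, $b_0^2=b_0$ and $c_0^2=c_0$.

Now $eb_0'=(bb_0)'+s\psi(b_0)t\to b_0'$, so $Lb_0'=b_0'$. Likewise $Lc_0''=c_0''$. Since $1$ is a simple eigenvalue of $L$, one of $b_0$ and $c_0$ is zero. By symmetry assume that $c_0=0$.

Then $(Lw'',w'')=\lim\,(cw,w)=0$. As $L\ge0$, this gives $Lw''=0$. So by \eqref{eq entries},
\[
\gk s\to0\qquad\text{and}\qquad\gk\,\go(b)\to0.
\]
Since $c\to0$, we eventually have $|c^2|\le\frac12|c|$. Then \eqref{eq c} yields
\begin{equation}\label{eq small}
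|c|\le\varepsilon|s|,\qquad\text{where }\varepsilon:=4|\gk\,\go(b)|+2|s|\,|q|\to0.
\end{equation}
In particular $\gk\,\go(c)\to0$. Therefore
\[
et=\psi(b+c)t+\gk\,\go(b)w''+\gk\,\go(c)w'+s(q'+q'')\to\psi(b_0)t.
\]
So $\psi(b_0)$ is an eigenvalue of $L$, and hence $\psi(b_0)\ne\frac12$. On the other hand, \eqref{eq s} and \eqref{eq small} give
\[
|s|\,\big|1-2\psi(b+c)\big|\le2\,|\gk\,\go(b)|\,\varepsilon\,|s|.
\]
It follows that eventually $s=0$, and then $c=0$ by \eqref{eq small}.

For these terms of the sequence $(ew'',w'')=0$. Since $L_e\ge0$, we get $ew''=0$, and so $\go(b)=0$ by \eqref{eq entries}. Thus $e=b'\in S'$, a contradiction.
\end{proof}

Take $\gk$ as in Proposition \ref{prop all axes}, and let $Y$ be any set of axes generating $A(\gk)$. Then $Y\subseteq S'\cup S''$. The set $Y$ meets both $S'$ and $S''$, because $B'$ and $B''$ are proper subalgebras. By \eqref{eq table}, $S'S''=0$. Hence $\Delta(Y)$ is disconnected. This proves part (2), and completes the proof of the Main Theorem.

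\section{The proof of Theorem \ref{thm form}}

We keep the notation of \S 5, and put $\chi(b):=(b,p_7)$. Like $\psi$, the form $\chi$ vanishes on all the $v_i$ and takes the value $\frac1{32}$ on $X$. However, $\chi(\one)=1$.

Consider the orthogonal sum
\[
A:=B'\oplus B''\oplus\rr t_1\oplus\rr t_2,
\]
with $(t_1,t_1)=1$ and $(t_2,t_2)=-1$. On $B'$ take the bilinear and trilinear forms of $B$, and on $B''$ take the negatives of both. Extend the trilinear form symmetrically by
\begin{align*}
F(b',c'',t_1)&=\go(b)\go(c),&F(b',c'',t_2)&=-\go(b)\go(c),\\
F(b',t_1,t_1)&=\psi(b),&F(b'',t_2,t_2)&=-\psi(b),\\
F(b'',t_1,t_1)&=\chi(b),&F(b',t_2,t_2)&=-\chi(b),
\end{align*}
and by zero on all other combinations of the four summands. For the corresponding product, $B'$ and $B''$ are subalgebras isomorphic to $B$, and
\begin{equation}\label{eq indef}
w'w''=t_1+t_2,\qquad\one'(t_1+t_2)=\tfrac12t_1+t_2,\qquad w't_1=-w''.
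\end{equation}

Let $g$ be the linear map that interchanges $b'$ with $b''$ for all $b\in B$, and $t_1$ with $t_2$. It multiplies both the bilinear form and $F$ by $-1$. Hence $g$ is an automorphism of $A$ that negates the Frobenius form. Theorem \ref{thm form} now follows from the next lemma.

\begin{lemma}\hfill
\begin{enumerate}
\item $(A,X'\cup X'')$ is of Monster type $(\frac14,\frac1{32})$.
\item $A$ is simple.
\item The Frobenius form of $A$ is unique up to a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad Let $a\in X'$. Then $L_a$ acts as before on $B'$, as $0$ on $B''$, and as $\frac1{32}$ on $t_1$ and $t_2$. On eigenvectors, the values $F(b',c'',t_i)$ and $F(c'',t_i,t_i)$ vanish unless the eigenvalues are $0,\frac1{32},\frac1{32}$ in some order. The value $F(b',t_i,t_i)$ vanishes when $b'$ has eigenvalue $\frac1{32}$. By Lemma \ref{lem forbidden}, $a$ is an axis. Applying $g$, we see that the members of $X''$ are axes too. By \eqref{eq indef}, $X'\cup X''$ generates $A$.
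\medskip

\noindent
(2):\quad Let $I\ne0$ be an ideal. By Lemma \ref{lem ideals}(2), and using $g$, we may assume that $I$ meets $X'$. Then $B'\subseteq I$. By \eqref{eq indef}, $I$ contains $t_1$, $t_2$ and $w''$. So it also contains $B''$, and $I=A$.
\medskip

\noindent
(3):\quad Write a second Frobenius form as $(\Gamma x,y)$, with $\Gamma$ linear. Then $\Gamma(xy)=(\Gamma x)y$ for all $x,y\in A$. For an axis $a$ this gives $\Gamma a\in A_1(a)$, so $\Gamma a=\gamma a$ with $\gamma\in\rr$. The kernel of $\Gamma-\gamma$ is a non-zero ideal. By (2), $\Gamma=\gamma$.
\end{proof}

\end{document}
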